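\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{fullpage}

\newcommand{\first}{\mathrm{first}}
\newcommand{\nxt}{\mathrm{next}}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}

\title{A simple proof of optimal decremental connectivity in planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Łącki and Sankowski proved that the connected components of an $n$-vertex planar graph can be maintained under edge deletions in $O(n)$ total time, with constant time per connectivity query.
Their proof rests on two substantial linear-time algorithms, one for $r$-divisions and one for planar union-find.
We give a short proof that needs neither.
Once a planar embedding is known, our algorithm uses only graph searches, linked lists and one lookup table.
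\end{abstract}

\section{Introduction}

In the \emph{decremental connectivity} problem we are given an undirected graph whose edges are then deleted one at a time, in an order not known in advance.
Between deletions we must tell whether two given vertices are still joined by a path.
Its relatives are the \emph{incremental} problem, where edges are inserted instead, and the \emph{fully dynamic} problem, where both kinds of update occur.

For planar graphs, Łącki and Sankowski~\cite{LS} solved the decremental problem optimally, with $O(n)$ total update time and $O(1)$ query time.
This paper gives an elementary proof of their theorem.

\subsection{Prior work}

Incremental connectivity reduces to union-find, and so takes $O(\alpha(n))$ amortized time per operation~\cite{Tarjan}.
Gustedt~\cite{Gustedt} removed the inverse Ackermann factor when all insertions come from a planar graph known in advance.
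Fully dynamic connectivity can be solved in $O(\log^2 n)$ amortized time per operation in general graphs~\cite{HLT}, and in $O(\log n)$ time in plane graphs~\cite{Eppstein}.
The latter bound is tight~\cite{PD}.

For the decremental problem, linear total time is known for trees~\cite{ASS} and, with randomization, for graphs that are not too sparse~\cite{Aamand}.
We know of two proofs for planar graphs.
The original one~\cite{LS} computes two nested $r$-divisions in linear time~\cite{KMS}.
It maintains a skeleton graph on the boundary vertices of each division, recognizes bridges by running Gustedt's algorithm on the dual graph, and handles the smallest regions by table lookup.
The second proof, by Holm and Rotenberg~\cite{HR}, is part of a more general result that also covers biconnectivity and minor-free graphs.
It too starts from nested $r$-divisions, and it runs a polylogarithmic fully dynamic algorithm for general graphs on top of them.

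\subsection{Our results}

We prove the theorem of~\cite{LS} in full: the algorithm is deterministic, the $O(n)$ bound includes all preprocessing, and queries take constant time in the worst case.
The only outside facts we use are linear-time planar embedding and textbook planar duality.

The overall plan is that of~\cite{LS}.
We cut the graph into small pieces twice and tabulate the smallest pieces.
We recognize bridges by their faces, and when a component splits we search both sides in lockstep, as Even and Shiloach~\cite{ES} did, and relabel the smaller one.
The proof becomes simpler in three ways.

First, \emph{few deletions need a bridge test}.
A test is needed only when the deleted edge runs between pieces, or separates two boundary vertices within a piece.
The number of such deletions is linear in the size of the boundary, so each test may take logarithmic time, provided that the other deletions cost $O(1)$ each.
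This is achieved by labelling a face only once a test has reached it, and Gustedt's algorithm is no longer needed.
Postponing work until a query arrives is the idea behind the amortized trade-off of P\v{a}tra\c{s}cu and Thorup~\cite{PT} for incremental connectivity.
We need only a weak form of it, which we prove.

Second, \emph{no skeleton graph is maintained}.
Each level lets the level above step through the boundary vertices of a component, which is all that a search requires.
No level reports its changes to another, and the table does not depend on which vertices are on the boundary.

Third, \emph{no $r$-division is computed}.
Our analysis depends only on the total number of edges between pieces, and a partition with few such edges comes from two rounds of breadth-first search in the dual.
The ingredients of this construction are classical: layering and fundamental cycles~\cite{LT,Baker}, which Aleksandrov and Djidjev~\cite{AD} used to obtain many pieces at once, spanning trees of low congestion in $k$-outerplanar graphs~\cite{BKMO}, and greedy tree partitioning~\cite{Frederickson}.
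We claim no novelty for it, and include its proof.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} fixes the conventions and defines the interface shared by all our data structures.
Section~\ref{sec:nlogn} proves the main reduction, which by itself gives $O(n\log n)$ time.
Section~\ref{sec:nloglogn} constructs the partition and lowers the time to $O(n\log\log n)$.
Section~\ref{sec:n} adds the table and proves the theorem.

\section{Preliminaries}
\label{sec:prelim}

We work on a word RAM with words of at least $\log n$ bits, where $\log$ has base $2$.
The \emph{total time} of a data structure covers its construction and all deletions.
For a set of edges $X$, we write $V(X)$ for the set of their endpoints.

The input is a simple planar graph.
We assume that a deletion comes with a pointer to the edge.
(If it names the endpoints instead, the edge can be found in constant time: during preprocessing, repeatedly remove a vertex of degree at most $5$ and store its remaining edges with it.)

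A planar embedding, given by the cyclic order of the edges around each vertex, can be computed in $O(n)$ time~\cite{HT,MM}.
We replace each vertex of degree $d>3$ by a path on $d$ vertices, which take over its edges in their cyclic order.
The path edges are never deleted, and any vertex of the path stands for the original vertex in queries.
The size of the graph stays linear.
Hence \emph{from now on, $G$ denotes a plane graph with $n$ vertices and maximum degree at most $3$}.
Subgraphs inherit the embedding.

Let $H$ be a connected plane graph.
Its \emph{dual} $H^*$ has the faces of $H$ as vertices, and for each edge $e$ of $H$ it has an edge $e^*$ joining the two \emph{sides} of $e$, that is, the faces to its left and right.
The dual may have loops and parallel edges, and it can be built in linear time.
The dual of a disconnected graph will mean the disjoint union of the duals of its components.
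We use two standard forms of the duality between cuts and cycles~\cite[Section~4.6]{Diestel}.

\begin{description}
\item[(D1)] Let $Y\subseteq E(H)$ and $e\in E(H)\setminus Y$. Then $e$ is a bridge of $H-Y$ if and only if its two sides are joined in $H^*$ by a path, possibly empty, of edges dual to $Y$.
\item[(D2)] Let $B$ be a spanning tree of $H^*$. The edges of $H$ whose duals are not in $B$ form a spanning tree $F$ of $H$. For $e\in E(F)$, the edges of $H$ between the two components of $F-e$ are dual to the edges of the unique cycle in $B+e^*$.
\end{description}

\begin{definition}
Let $G$ undergo edge deletions, and let $T\subseteq V(G)$ be a fixed set of \emph{terminals}.
A \emph{directory} for $(G,T)$ associates with each current component $C$ a nonempty list of distinct vertices of $C$ that begins with all the terminals of $C$.
Besides deletions, it supports two operations in constant worst-case time:
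\begin{itemize}
\item $\first(v)$, for any vertex $v$, returns the first element of the list of the component of $v$;
\item $\nxt(x)$, for a terminal $x$, returns the element after $x$ on its list, if there is one.
\end{itemize}
\end{definition}

Two vertices $u,v$ are connected exactly when $\first(u)=\first(v)$, so any directory solves decremental connectivity.
Note also that the component of $v$ contains a terminal exactly when $\first(v)\in T$.

\section{$O(n\log n)$ time algorithm}
\label{sec:nlogn}

Throughout this section, $s\ge 2$ is an upper bound on the number of vertices in a component of the initial graph $G$.
A \emph{bridge test} asks whether a given edge is a bridge of the current graph.
We begin by showing that such tests are cheap when they are rare.

\begin{lemma}
\label{lem:bridge}
Any sequence of edge deletions in $G$, mixed with $q$ bridge tests, can be processed online in $O(n+q\log s)$ time.
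\end{lemma}

\begin{proof}
Let $D$ be the subgraph of the initial dual that consists of all faces and the duals of the edges deleted so far.
By (D1), applied to each initial component, a test asks whether two faces are connected in $D$.

Some faces will be painted with a color, and the colors will be grouped into disjoint sets.
We keep the following invariant: each component of $D$ is either unpainted or fully painted, and two painted faces are connected in $D$ if and only if their colors belong to the same set.
Initially no face is painted.
Consider an operation on an edge with sides $f$ and $g$.
\begin{itemize}
\item \emph{Test.} If $f$ is unpainted, paint its component with a new color, which forms a set of its own. Then do the same for $g$. Answer yes if the colors of $f$ and $g$ belong to the same set.
\item \emph{Deletion.} If both faces are painted, merge the sets of their colors, unless they coincide. If only one is painted, paint the component of the other with its color. In every case, finish by adding the edge $fg$ to $D$.
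\end{itemize}
Both operations preserve the invariant.

A component is painted by a graph search, and no face is painted twice, so painting takes $O(n)$ time in total.
Each color stores the name of its set, and a merge renames the members of the smaller set.
There are at most $2q$ colors.
A set has $O(s)$ members, since they were created at distinct faces of one initial component.
So each color is renamed $O(\log s)$ times.
\end{proof}

The next lemma is our main tool.
It puts a set of edges back into the graph, at a price that is logarithmic only for their endpoints and for the terminals.

\begin{lemma}
\label{lem:lift}
Let $T\subseteq V(G)$, $X\subseteq E(G)$ and $S=T\cup V(X)$.
From a directory for $(G-X,S)$ with total time $\tau$, we can build a directory for $(G,T)$ with total time $\tau+O(n+|S|\log s)$.
\end{lemma}

\begin{proof}
Call the components of the current graph $G-X$ \emph{local}, and denote the operations of the given directory by $\first_0$ and $\nxt_0$.
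A local component that misses $S$ touches no edge of $X$, so it is a whole component of $G$.

\smallskip\noindent\emph{Lists.}
For each component of $G$ that meets $S$, we store its vertices from $S$ in a doubly linked list, with those from $T$ at the front.
Each vertex of $S$ points to the header of its list.
The initial lists take $O(n)$ time to build, and they answer $\nxt$ directly.
To answer $\first(v)$, compute $a=\first_0(v)$.
If $a\in S$, return the first element of the stored list containing $a$.
Otherwise the component of $v$ in $G$ is local and misses $S$; we regard $a$ alone as its list and return $a$.

\smallskip\noindent\emph{Searching.}
From a vertex $x\in S$ we allow a \emph{step} to $\first_0(x)$, to $\nxt_0(x)$ if this is a vertex of $S$, and along any undeleted edge of $X$ at $x$.
These are at most five steps, all found in constant time, and all lead to vertices of $S$ connected to $x$.
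Steps of the first two kinds reach every vertex of $S$ in the local component of $x$.
Moreover, a path of $G$ between two vertices of $S$ breaks into edges of $X$ and paths of $G-X$, all with both ends in $S$.
Hence a search that follows steps from $x$ visits exactly the vertices of $S$ in the component of $x$ in $G$, and spends constant time on each.

\smallskip\noindent\emph{Deletions.}
We run the algorithm of Lemma~\ref{lem:bridge} on $G$, and delete an edge $e=uv$ as follows.
\begin{enumerate}
\item If $e\in X$, mark it as deleted. Otherwise delete it from the given directory. Then compute $a=\first_0(u)$ and $b=\first_0(v)$.
\item If $a\ne b$ and $a,b\in S$, test whether $e$ was a bridge of $G$. If it was, search from $a$ and from $b$, processing one vertex of each search in turn, until one of them has visited its entire set $A$. Move the vertices of $A$ from their list to a new one, inserting those from $T$ at the front and the others at the back.
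\item Report the deletion of $e$ to the algorithm of Lemma~\ref{lem:bridge}.
\end{enumerate}
The stored lists have to change only if $e$ was a bridge and both resulting components meet $S$.
This is not so when $a=b$, because then $u$ and $v$ remain connected.
Nor is it so when $a\notin S$ or $b\notin S$, because then the new component of $u$ or of $v$ misses $S$.
In the remaining case, step~2 splits the list correctly if $e$ was a bridge, and leaves it alone otherwise.

\smallskip\noindent\emph{Running time.}
A test is made only if $e\in X$, or if the deletion splits a local component into two that both meet $S$.
The first happens at most $|X|\le\frac32|S|$ times.
The second increases the number of local components that meet $S$, a number which never decreases and never exceeds $|S|$.
So there are $O(|S|)$ tests, and Lemma~\ref{lem:bridge} contributes $O(n+|S|\log s)$ time.

The two searches and the move take $O(|A|)$ time.
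Since the search of $A$ finished first, $A$ holds at most half of the old list.
Thus each vertex of $S$ is moved at most $\log s$ times, for a total of $O(|S|\log s)$.
All other work is constant per deletion.
\end{proof}

A graph without edges has a trivial directory, in which $\first(v)=v$.
Taking $X=E(G)$ in Lemma~\ref{lem:lift} therefore gives, for any $T$, a directory for $(G,T)$ with total time $O(n\log s)$, and in particular $O(n\log n)$.

\section{$O(n\log\log n)$ time algorithm}
\label{sec:nloglogn}

To get more out of Lemma~\ref{lem:lift}, we want a small set $X$ for which $G-X$ has small components.

\begin{lemma}
\label{lem:cut}
For any integer $1\le k\le n$, we can find in $O(n)$ time a set $X$ of at most $6n/k$ edges such that every component of $G-X$ has at most $2k^2$ vertices.
\end{lemma}

\begin{proof}
We remove edges in two rounds.

\smallskip\noindent\emph{Round 1.}
Choose a root face in each component of $G^*$.
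The \emph{level} of a face is its distance from the root in $G^*$, and the level of an edge of $G$ is the smaller of the levels of its sides.
An edge on a face of level $\ell$ thus has level $\ell-1$ or $\ell$.
As degrees are at most $3$, two edges with a common endpoint lie on a common face, so their levels differ by at most $1$.
Group the edges by their level modulo $k$, and remove the smallest of the $k$ groups.
It has at most $3n/(2k)$ edges.

Let $H$ be a component of the remaining graph.
The levels of its edges are consecutive integers that avoid one residue, so they take at most $k-1$ values.
A shortest path in $G^*$ from any face to its root crosses edges of pairwise distinct levels, and hence crosses at most $k-1$ edges of $H$.
Crossing any other edge does not change the face of $H$ we are in.
Therefore every face of $H$ is within distance $k-1$ in $H^*$ of the face of $H$ that contains the root, and $H^*$ has diameter at most $2k-2$.

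\smallskip\noindent\emph{Round 2.}
For each such $H$, take a breadth-first search tree $B$ of $H^*$ from any face, and let $F$ be the spanning tree of $H$ given by (D2).
The depth of $B$ is at most $2k-2$.
So by (D2), for every edge $e$ of $F$, fewer than $4k$ edges of $H$ join the two components of $F-e$.

Root $F$ at a vertex of degree at most $1$ in $F$, so that each vertex has at most two children.
Going bottom-up, cut the tree edge above a vertex whenever the subtree still attached to that vertex has at least $k^2$ vertices.
This cuts at most $|V(H)|/k^2$ tree edges and leaves parts with at most $2(k^2-1)+1$ vertices each.
Remove all edges of $H$ that join different parts.
Each of them joins the two components of $F-e$ for some cut edge $e$, namely any cut edge on the tree path between its endpoints.
Hence we remove at most $4k\cdot|V(H)|/k^2$ edges from $H$, and at most $4n/k$ edges in this round.

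\smallskip
Let $X$ consist of the edges removed in both rounds.
Then $|X|\le 3n/(2k)+4n/k\le 6n/k$, and the components of $G-X$ are the parts.
Each round takes linear time.
\end{proof}

Apply the lemma with $k=\lceil\log n\rceil$.
The components of $G-X$ then have $O(\log^2 n)$ vertices, so Section~\ref{sec:nlogn} gives a directory for $(G-X,V(X))$ with total time $O(n\log\log n)$.
Lemma~\ref{lem:lift} turns it into a directory for $(G,\emptyset)$ at an extra cost of only $O(n+|X|\log n)=O(n)$.

\section{$O(n)$ time algorithm}
\label{sec:n}

It remains to speed up the directory for $G-X$.
We cut the graph once more, into components so small that each can be encoded in one word.

\begin{lemma}
\label{lem:table}
If every component of $G$ has at most $\sqrt{\log n}$ vertices, then for any $T\subseteq V(G)$ there is a directory for $(G,T)$ with total time $O(n)$.
\end{lemma}

\begin{proof}
Let $t=\lfloor\sqrt{\log n}\rfloor$.
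A graph on $\{1,\dots,t\}$ is described by a string of $\binom t2\le\frac12\log n$ bits, so there are at most $\sqrt n$ such graphs.
For each of them and each vertex $i$, we tabulate the smallest vertex in the component of $i$, and the smallest vertex of that component larger than $i$, if any.
This takes $O(\sqrt n\,t^2)=O(n)$ time.

In each initial component of $G$, number the vertices $1,2,\dots$ so that the terminals come first, and store the edges as such a bit string.
A deletion clears one bit.
The list of a current component consists of its vertices in increasing order, so it begins with the terminals.
Both $\first$ and $\nxt$ amount to one table lookup, followed by translating a number back into a vertex.
\end{proof}

\begin{theorem}
Connectivity in an $n$-vertex planar graph can be maintained deterministically under any sequence of edge deletions in $O(n)$ total time, including preprocessing, so that each query takes $O(1)$ worst-case time.
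\end{theorem}

\begin{proof}
By Section~\ref{sec:prelim}, it suffices to give a directory for $(G,\emptyset)$ with total time $O(n)$, where $G$ is plane and has maximum degree at most $3$.
Adding isolated vertices if necessary, assume $n\ge16$, and put
\[
k_1=\lceil\log n\rceil,\qquad k_2=\Bigl\lfloor\bigl(\tfrac14\log n\bigr)^{1/4}\Bigr\rfloor .
\]
Apply Lemma~\ref{lem:cut} to $G$ and $k_1$ to obtain $X_1$, and let $G_1=G-X_1$.
Apply it to $G_1$ and $k_2$ to obtain $X_2$, and let $G_2=G_1-X_2$.
The sets $S_1=V(X_1)$ and $S_2=S_1\cup V(X_2)$ satisfy
\[
|S_1|=O(n/\log n),\qquad |S_2|=O(n/\log^{1/4}n).
\]

The components of $G_2$ have at most $2k_2^2\le\sqrt{\log n}$ vertices, so Lemma~\ref{lem:table} gives a directory for $(G_2,S_2)$ with total time $O(n)$.
Lemma~\ref{lem:lift}, with $X=X_2$ and $s=2k_1^2$, turns it into a directory for $(G_1,S_1)$ at an extra cost of $O(n+|S_2|\log\log n)=O(n)$.
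A second application, with $X=X_1$ and $s=n$, gives a directory for $(G,\emptyset)$ at an extra cost of $O(n+|S_1|\log n)=O(n)$.
A query consists of two calls to $\first$, each of which makes one table lookup and follows a constant number of pointers.
\end{proof}

\section{Conclusion and open problems}

Optimal decremental connectivity in planar graphs needs neither an optimal union-find algorithm nor an $r$-division.
Planarity enters only through the dual graph, once to test bridges and once to find a partition.

Our update bound is amortized, as in~\cite{LS}: a single deletion may paint many faces or move many vertices.
The proof therefore leaves open how fast deletions can be in the worst case.
It would also be interesting to know whether the table of Lemma~\ref{lem:table} can be avoided, and whether linear total time is possible for all sparse graphs.

\begin{thebibliography}{99}

\bibitem{Aamand}
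A.~Aamand, A.~Karczmarz, J.~Łącki, N.~Parotsidis, P.~M.~R. Rasmussen, and M.~Thorup.
Optimal decremental connectivity in non-sparse graphs.
arXiv:2111.09376, 2021.

\bibitem{AD}
L.~Aleksandrov and H.~Djidjev.
Linear algorithms for partitioning embedded graphs of bounded genus.
\emph{SIAM J. Discrete Math.}, 9(1):129--150, 1996.

\bibitem{ASS}
S.~Alstrup, J.~P. Secher, and M.~Spork.
Optimal on-line decremental connectivity in trees.
\emph{Inf. Process. Lett.}, 64(4):161--164, 1997.

\bibitem{Baker}
B.~S. Baker.
Approximation algorithms for NP-complete problems on planar graphs.
\emph{J. ACM}, 41(1):153--180, 1994.

\bibitem{BKMO}
H.~L. Bodlaender, K.~Kozawa, T.~Matsushima, and Y.~Otachi.
Spanning tree congestion of $k$-outerplanar graphs.
Technical Report UU-CS-2010-027, Utrecht University, 2010.

\bibitem{Diestel}
R.~Diestel.
\emph{Graph Theory}.
Springer, 5th edition, 2017.

\bibitem{Eppstein}
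D.~Eppstein, G.~F. Italiano, R.~Tamassia, R.~E. Tarjan, J.~Westbrook, and M.~Yung.
Maintenance of a minimum spanning forest in a dynamic plane graph.
\emph{J. Algorithms}, 13(1):33--54, 1992.

\bibitem{ES}
S.~Even and Y.~Shiloach.
An on-line edge-deletion problem.
\emph{J. ACM}, 28(1):1--4, 1981.

\bibitem{Frederickson}
G.~N. Frederickson.
Data structures for on-line updating of minimum spanning trees, with applications.
\emph{SIAM J. Comput.}, 14(4):781--798, 1985.

\bibitem{Gustedt}
J.~Gustedt.
Efficient union-find for planar graphs and other sparse graph classes.
\emph{Theor. Comput. Sci.}, 203(1):123--141, 1998.

\bibitem{HLT}
J.~Holm, K.~de~Lichtenberg, and M.~Thorup.
Poly-logarithmic deterministic fully-dynamic algorithms for connectivity, minimum spanning tree, 2-edge, and biconnectivity.
\emph{J. ACM}, 48(4):723--760, 2001.

\bibitem{HR}
J.~Holm and E.~Rotenberg.
Good $r$-divisions imply optimal amortized decremental biconnectivity.
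arXiv:1808.02568, 2018.

\bibitem{HT}
J.~Hopcroft and R.~E. Tarjan.
Efficient planarity testing.
\emph{J. ACM}, 21(4):549--568, 1974.

\bibitem{KMS}
P.~N. Klein, S.~Mozes, and C.~Sommer.
Structured recursive separator decompositions for planar graphs in linear time.
In \emph{Proc. STOC}, pages 505--514, 2013.

\bibitem{LS}
J.~Łącki and P.~Sankowski.
Optimal decremental connectivity in planar graphs.
\emph{Theory Comput. Syst.}, 61(4):1037--1053, 2017. arXiv:1409.7240.

\bibitem{LT}
R.~J. Lipton and R.~E. Tarjan.
A separator theorem for planar graphs.
\emph{SIAM J. Appl. Math.}, 36(2):177--189, 1979.

\bibitem{MM}
K.~Mehlhorn and P.~Mutzel.
On the embedding phase of the Hopcroft and Tarjan planarity testing algorithm.
\emph{Algorithmica}, 16(2):233--242, 1996.

\bibitem{PD}
M.~P\v{a}tra\c{s}cu and E.~D. Demaine.
Logarithmic lower bounds in the cell-probe model.
\emph{SIAM J. Comput.}, 35(4):932--963, 2006.

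\bibitem{PT}
M.~P\v{a}tra\c{s}cu and M.~Thorup.
Don't rush into a union: take time to find your roots.
In \emph{Proc. STOC}, 2011. arXiv:1102.1783.

\bibitem{Tarjan}
R.~E. Tarjan.
Efficiency of a good but not linear set union algorithm.
\emph{J. ACM}, 22(2):215--225, 1975.

\end{thebibliography}

\end{document}
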